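\documentclass[journal,11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{coro}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\pf}{\noindent\textbf{Proof: }}
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\E}{\mathbf{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ep}{\epsilon}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Pall}{P_{\mathrm{all}}}
\newcommand{\Plin}{P_{\mathrm{lin}}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calB}{\pmb{\mathcal{B}}}
\newcommand{\bA}{\pmb{A}}
\newcommand{\bB}{\pmb{B}}
\newcommand{\bC}{\pmb{C}}
\newcommand{\bG}{\pmb{G}}
\newcommand{\bH}{\pmb{H}}
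\newcommand{\bI}{\pmb{I}}
\newcommand{\bK}{\pmb{K}}
\newcommand{\bM}{\pmb{M}}
\newcommand{\bT}{\pmb{T}}
\newcommand{\bV}{\pmb{V}}
\newcommand{\bX}{\pmb{X}}
\newcommand{\bY}{\pmb{Y}}
\newcommand{\bGa}{\pmb{\Gamma}}
\newcommand{\bSi}{\pmb{\Sigma}}
\newcommand{\bPi}{\pmb{\Pi}}
\newcommand{\ub}{\underline{b}}
\newcommand{\uc}{\underline{c}}
\newcommand{\ue}{\underline{e}}
\newcommand{\ug}{\underline{g}}
\newcommand{\ur}{\underline{r}}
\newcommand{\uu}{\underline{u}}
\newcommand{\uw}{\underline{w}}
\newcommand{\ux}{\underline{x}}
\newcommand{\uy}{\underline{y}}
\newcommand{\uN}{\underline{N}}
\newcommand{\uW}{\underline{W}}
\newcommand{\uZ}{\underline{Z}}
\newcommand{\uxi}{\underline{\xi}}
\newcommand{\uell}{\underline{\ell}}
\newcommand{\uone}{\underline{1}}

\begin{document}

\title{\large\bf Fundamental Limitations in Estimation and Feedback Control of a Given Plant over Stationary Gaussian Channels}
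\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over a Gaussian channel with memory, the limitations of feedback communication, estimation, and feedback control are known to coincide when the plant may be designed to suit the channel. We determine what remains of this coincidence when the plant is given. The noise is any nondeterministic stationary Gaussian process, and the plant is any unstable finite-dimensional linear system with disturbances of bounded second moment. The least power for bounded-error estimation, and for mean-square stabilization with or without a feedback link, is the power at which the feedback capacity equals the logarithm of the degree of instability. Linear encoders, with arbitrary memory and time variation, approach this power if and only if the growth rates of the unstable modes are majorized by the exponents of the zeros of the capacity-achieving filter. In particular, they approach it over all channels of order $m$ if and only if the $m$th power of the spectral radius is at most the degree of instability. For every plant, the least linear power is a limit of finite-dimensional problems. It never exceeds the power needed for white noise with the same innovation variance, and it can exceed the nonlinear minimum by an arbitrarily large factor.
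\end{abstract}

\section{Introduction}

A feedback code for a Gaussian channel can be read as an estimator of an unstable system, or as a controller that stabilizes it. The rate of the code then becomes $\log DI(\bA)$, where the \emph{degree of instability} $DI(\bA)$ is the product of the moduli of the unstable eigenvalues of the system matrix $\bA$. Earlier work on this correspondence falls into three groups: 1) \emph{feedback capacity}; 2) \emph{equivalences in which the plant is a design variable}; and 3) \emph{estimation and control of a given plant}.

In the first group, Schalkwijk and Kailath (SK) \cite{sk} found a linear code that achieves capacity for white noise, and Butman \cite{butman} adapted it to colored noise. Cover and Pombra (CP) \cite{cp} characterized the finite-horizon capacity, and Kim \cite{kim} obtained a variational formula for stationary noise. Derpich and {\O}stergaard \cite{do} found a gap in the passage from that formula to SK codes. It was closed by Fay and Sabag \cite{fs} for rational spectra, using the convex program of \cite{skh}. Su, Xu, and Han \cite{sxh} proved that polynomial feedback filters approach capacity for general spectra.

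In the second group, Elia \cite{elia} identified the rate of a linear code with a Bode integral. Liu and Elia \cite{le} proved, for finite-order channels, that an optimal linear code contains a Kalman filter (KF), and that its rate equals both the decay rate of a Cramer-Rao bound and a Bode integral. They concluded that the optimal tradeoffs of communication, estimation, and control agree. Ardestanizadeh and Franceschetti \cite{af} described the stationary capacity as the largest instability that a linear controller can tolerate. These statements optimize over $\bA$. They show that \emph{some} plant with $\log DI(\bA)$ close to capacity can be stabilized, whereas a control engineer is handed a particular one.

In the third group, the answer is complete for white noise of unit variance: the least power is $DI(\bA)^2-1$; see Braslavsky \emph{et al.} \cite{bmf} and Sahai and Mitter \cite{sm}. For colored noise, Middleton \emph{et al.} \cite{mrfb} showed that feedback capacity is the exact threshold, and that linear schemes reach it, in one case. There the noise is a first-order moving average, and the plant is minimum phase, of relative degree one, with a single unstable pole. Y\"uksel \cite{yuksel} treated asymptotic mean stationarity over a class of discrete channels with memory. For \emph{parallel white} channels, Zaidi \emph{et al.} \cite{zaidi} gave a sufficient condition of majorization type for time-varying linear codes, Han \emph{et al.} \cite{hskh} showed that linear codes can be suboptimal, and Jin \emph{et al.} \cite{jin} solved the time-invariant problem by majorization. We know of no earlier exact result for a general plant, general colored noise, and time-varying or nonlinear encoders.

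This paper extends the equivalence of \cite{le} to every given plant and every nondeterministic stationary Gaussian noise. We show the following. 1) \emph{The three limitations coincide} if nonlinear encoders are allowed. 2) \emph{For linear encoders they coincide exactly when a majorization condition holds} between the poles of the plant and the zeros of the capacity-achieving filter. Thus a scalar channel with memory, operated at capacity, acts on linear codes like a bank of parallel channels, one for each zero. 3) The least linear power depends only on the moduli of the unstable poles, and is given by a limit of CP-type problems. 4) Linearity can forfeit nearly the whole benefit of the noise memory. We do not obtain a single-letter expression for the least linear power when the condition in 2) fails.

The main new step is the necessity in 2), which must cover encoders with arbitrary time variation and unbounded memory. We prove that any code of nearly optimal power is, on average, locally close to one fixed Toeplitz matrix. We then prove that such closeness controls the exponentially small singular values of the code. The achievability proofs combine known devices, which are credited where they appear.

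Section \ref{sec:ex} gives an example, and Section \ref{sec:model} sets up the problems. The main theorem is stated in Section \ref{sec:main}. Sections \ref{sec:ach} and \ref{sec:conv} contain the codes and the converses. Section \ref{sec:price} evaluates the cost of linearity and treats finite-order channels. Two technical proofs are placed in the appendices.

\textbf{Notations:} As in \cite{le}, vectors are underlined, matrices are bold, ${}'$ is the transpose, and $\uy^t:=[y_0,\dots,y_t]'$. The singular values of $\bX$ are $s_1(\bX)\ge s_2(\bX)\ge\cdots$, and $\|\bX\|_\Fr$ is the Frobenius norm. A \emph{unit} lower triangular matrix has ones on its diagonal. Logarithms are natural, and $\log^+:=\max(\log,0)$. The variable $z$ is the unit \emph{delay}, and $\calH^2$ is the Hardy space of the unit disc, restricted to real Taylor coefficients. We write $\int f$ for the mean of $f$ over the unit circle, $\langle f,g\rangle:=\mathrm{Re}\int f\bar g$, and $\|f\|^2:=\langle f,f\rangle$. The $n\times n$ Toeplitz matrix $\bT_n(f)$ has as its $(s,t)$ entry the Fourier coefficient $f_{s-t}$. For standard facts on Hardy spaces we refer to \cite{garnett}; in particular, a function in $\calH^2$ that vanishes on a subset of the circle of positive measure is zero.

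\section{Motivating example: two interleaved channels}\label{sec:ex}

Let $\{N_t\}$ be white with unit variance. For the noise $N_t-\frac12N_{t-1}$, the feedback capacity equals $R$ at the power $(e^{2R}-1)(1-\frac12e^{-R})^2$, and it is achieved by tracking a single mode with pole $e^R$ \cite{kim,skh}. Take $e^R=2$, so that the power is $27/16$.

Now consider the noise $Z_t=N_t-\frac12N_{t-2}$. The even and the odd times form two independent copies of the first channel, so the capacity is the same. Compare the plants
\[
\bA_1=\begin{bmatrix}\sqrt2&0\\0&\sqrt2\end{bmatrix},\qquad \bA_2=2,
\]
both of which have degree of instability $2$. Each mode of $\bA_1$ doubles every two steps, so we can give each mode its own copy of the channel and use power $27/16$. The single mode of $\bA_2$ cannot be divided in this way, and the first-order time-invariant code for it needs power $3(1-\frac18)^2=147/64$.

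One might hope to recover the loss by time-varying gains. Our theorem shows that no linear encoder for $\bA_2$ approaches $27/16$, while nonlinear encoders do. For a general spectrum there are no visible subchannels, and their role is taken by the zeros of an analytic function.

\section{Channel and plant models}\label{sec:model}

\subsection{The channel}

The channel is $y_t=u_t+Z_t$, $t\ge0$, where $\{Z_t\}$ is a zero-mean stationary Gaussian process. We assume that its one-step prediction error variance is positive, and scale it to $1$. The Wold decomposition reads
\begin{equation}\label{wold}
Z_t=\sum_{j\ge0}h_jN_{t-j}+D_t,\qquad h_0=1 .
\end{equation}
Here the $N_t$ are i.i.d.\ $\mathcal N(0,1)$, each $N_t$ lies in the closed linear span of $\{Z_s:s\le t\}$, and the deterministic part $\{D_t\}$ is independent of $\{N_t\}$. The function $H(z):=\sum h_jz^j\in\calH^2$ is outer, so it has no zeros in the disc. We set $\bH_n:=\bT_n(H)$, and write $\bK_n$ for the covariance matrix of $\uZ^{n-1}$. The channel has \emph{order at most $m$} if $D_t=0$ and $H$ is a ratio of polynomials of degree at most $m$.

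\subsection{The estimation and control problems}

Let $\bA\in\bbR^{d\times d}$ have eigenvalues $|\lambda_1|\ge\dots\ge|\lambda_d|$, of which $k\ge1$ lie outside the closed unit disc. Put
\[
\ell_i:=\log^+|\lambda_i|,\qquad \uell:=[\ell_1,\dots,\ell_d]',\qquad R:=\sum_i\ell_i=\log DI(\bA).
\]
The initial state is $\ux_0\sim\mathcal N(\underline 0,\bI)$, and the disturbance satisfies $\sup_t\E\|\uw_t\|^2<\infty$; it may be zero. We assume that $\ux_0$, $\{\uw_t\}$, and $\{Z_t\}$ are mutually independent.

\textbf{(E) Estimation.} The plant is $\ux_{t+1}=\bA\ux_t+\uw_t$. The input $u_t$ is a function of $\ux_0,\dots,\ux_t$ and $\uy^{t-1}$. An estimate $\hat{\ux}_t$, a function of $\uy^{t-1}$, must satisfy $\sup_t\E\|\ux_t-\hat{\ux}_t\|^2<\infty$.

\textbf{(C) Control.} The plant is $\ux_{t+1}=\bA\ux_t+\bB\uc_t+\uw_t$, with $(\bA,\bB)$ stabilizable. The encoder is as in (E). The control $\uc_t$, a function of $\uy^t$, must ensure $\sup_t\E\|\ux_t\|^2<\infty$.

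\textbf{(C0) Control without a feedback link.} This is (C) with $u_t$ a function of $\ux_0,\dots,\ux_t$ only.

\begin{definition}
The \emph{power} of a solution is $\limsup_n E_n/n$, where $E_n:=\sum_{t<n}\E u_t^2$. An encoder is \emph{linear} if
\begin{equation}\label{linenc}
u_t=\sum_{s\le t}\ug_{t,s}'\ux_s+\phi_t(\uy^{t-1})
\end{equation}
with deterministic gains $\ug_{t,s}$ and arbitrary measurable $\phi_t$; in (C0), $\phi_t=0$. We write $\Pall(\bA)$ for the infimum of the power over all solutions, and $\Plin(\bA)$ for the infimum over solutions with a linear encoder.
\end{definition}

A solution of (C0) solves (C). A solution of (C) yields one of (E) with the same channel inputs. Indeed, the controlled state is the uncontrolled state plus the response to the controls, which is a function of $\uy^{t-1}$; the negative of that response serves as $\hat{\ux}_t$. Both steps preserve the form (\ref{linenc}). \emph{It therefore suffices to prove achievability for (C0) and converses for (E).}

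\section{The feedback capacity and the main result}\label{sec:main}

\subsection{The capacity-achieving filter}

Let $\calF:=\{F\in\calH^2:F(0)=1\}$. For $F\in\calF$ and integrable $S\ge|F|^2$, define
\[
\calR(S):=\frac12\int\log S,\qquad
\calP(F,S):=\int(S-|F|^2)+\|F-H\|^2=\int S-2\langle F,H\rangle+\|H\|^2 ,
\]
and let
\begin{equation}\label{Pstar}
P_*(R):=\inf\{\calP(F,S):\calR(S)\ge R\}.
\end{equation}
Here $F$ is the transfer function from $N$ to $y$, and $S$ is the output spectrum. This is Kim's variational problem \cite[Thm.~3.2]{kim}, with his feedback filter $B$ replaced by $F=(1+B)H$ as in \cite{lh}. Thus \emph{$P_*(R)$ is the power at which the feedback capacity equals $R$}.\footnote{Allowing every $F\in\calF$ does not change the value, by the approximations in the proofs of Lemma \ref{lem:sk} and Proposition \ref{prop:nl}. Kim assumes $D_t=0$. For general $D_t$, Lemma \ref{lem:dual} with Fano's inequality gives the converse, and the digital code in Proposition \ref{prop:nl} gives achievability. Our proofs use only the definition (\ref{Pstar}).}

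The optimality conditions below are a form of those in \cite{kim}, and uniqueness is due to \cite{lh,sxh}. We need existence without conditions on the spectrum, as well as the identity (\ref{square}), so we include a proof.

\begin{lemma}\label{lem:opt}
Let $R>0$.

i) There are $F_R\in\calF$ and $\nu>0$ such that $S_R:=\max(|F_R|^2,\nu)$ and $\eta:=1-\nu/S_R$ satisfy $\calR(S_R)=R$ and
\begin{equation}\label{kkt}
\langle\eta F_R-H,z^j\rangle=0\quad\text{for all }j\ge1 .
\end{equation}

ii) Any such pair $(F_R,S_R)$ attains (\ref{Pstar}), and for all $F\in\calF$,
\begin{equation}\label{square}
\nu+\int\eta|F|^2-2\langle F,H\rangle+\|H\|^2=\calP(F_R,S_R)+\int\eta|F-F_R|^2 .
\end{equation}
If $H\not\equiv1$, then $\eta>0$ on a set of positive measure, and no other pair attains (\ref{Pstar}).

iii) $P_*$ is continuous and strictly increasing on $(0,\infty)$.
\end{lemma}

\pf See Appendix \ref{app:opt}. \epf

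For $H\equiv1$ we choose $F_R:=(1-e^Rz)/(1-e^{-R}z)$ and $\nu:=e^{2R}$, for which $\eta=0$.

\begin{definition}
Let $a_1,a_2,\dots$ be the zeros of $F\in\calF$ in the open disc, with multiplicity, in order of nondecreasing modulus. The \emph{exponents} of $F$ are $\beta_i(F):=\log(1/|a_i|)$, with $\beta_i(F):=0$ if there are fewer than $i$ zeros.
\end{definition}

Jensen's formula gives $\sum_i\beta_i(F)\le\int\log|F|$, with equality if the inner factor of $F$ is a Blaschke product.

\subsection{Main result}

For a strictly lower triangular $n\times n$ matrix $\calB$, let $\bSi(\calB):=(\bI+\calB)\bK_n(\bI+\calB)'$. For $n\ge k$, define
\begin{equation}\label{pn}
p_n(\uell):=\inf\Big\{\tfrac1n\tr(\calB\bK_n\calB'):\ s_i\big(\bSi(\calB)^{-1}\big)\ge e^{2n\ell_i}\text{ for }i=1,\dots,k\Big\}.
\end{equation}

\begin{theorem}\label{thm}
For every channel and plant of Section \ref{sec:model}, the following hold in each of the problems (E), (C), and (C0), with $R=\log DI(\bA)$.

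i) $\Pall(\bA)=P_*(R)$.

ii) $\Plin(\bA)=P_*(R)$ if and only if
\begin{equation}\label{maj}
\sum_{i=1}^j\ell_i\le\sum_{i=1}^j\beta_i(F_R)\quad\text{for }j=1,\dots,k .
\end{equation}

iii) $\Plin(\bA)=\lim_{n\to\infty}p_n(\uell)$. This is a convex, symmetric function of $\uell$.

iv) $\Plin(\bA)\le DI(\bA)^2-1$. For every $\bA$ and $\ep>0$, there is a moving-average channel for which $\Pall(\bA)<\ep$ and $\Plin(\bA)>DI(\bA)^2-1-\ep$.
\end{theorem}

\begin{remark}\rm
Let $H\not\equiv1$. In a time-invariant loop such as the steady-state KF code of \cite{le}, the transfer function $F$ vanishes at $1/\lambda_1,\dots,1/\lambda_k$, and the power is at least $\|F-H\|^2$. By Jensen's formula and Lemma \ref{lem:opt}, this equals $P_*(R)$ only if these points are exactly the zeros of $F_R$. There are thus three levels of agreement between communication and control. Such a loop must match the \emph{locations} of the zeros, a time-varying linear encoder needs only the \emph{majorization} (\ref{maj}), and a nonlinear encoder needs no matching.
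\end{remark}

\begin{remark}\rm
The exponents of $F_R$ sum to at most $R$. Hence (\ref{maj}) with $j=k$ forces $F_R$ to have at most $k$ zeros, and these must carry the whole rate. If $F_R$ has infinitely many zeros or a singular inner factor, or if $S_R\ne|F_R|^2$, then linear encoders are strictly suboptimal for every plant with $\log DI(\bA)=R$.
\end{remark}

\section{Coding structures}\label{sec:ach}

\subsection{Block codes}

A \emph{block code} of length $L$ for a vector $\uxi\in\bbR^d$ produces inputs $u_t$, $0\le t<L$, from $\uxi$ and $\uy^{t-1}$, and an estimate $\hat{\uxi}$ from $\uy^{L-1}$. It is linear if all these maps are linear. By stationarity it can be started at any time.

\begin{definition}
A block code \emph{achieves} $(\ur,P)$ if
\begin{equation}\label{ach}
\sum_{t<L}\E u_t^2\le LP,\qquad \E(\xi_i-\hat\xi_i)^2\le e^{-2Lr_i}\quad(i=1,\dots,d)
\end{equation}
for every random $\uxi$ with $\max_i\E\xi_i^2\le1$. It does so \emph{robustly} if, for some $\gamma>0$, (\ref{ach}) still holds when the encoder is fed $y_t+\Delta_t$ in place of $y_t$, for any $\Delta_t$ with $\E\Delta_t^2\le\gamma^2$. No independence is assumed among $\uxi$, $\{\Delta_t\}$, and the noise.

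For $\ur\in[0,\infty)^d$, let $\pi(\ur)$ be the infimum of all $P$ such that, for every $\ep>0$, some linear block code achieves $(\ur-\ep\uone,P)$. Here $\uone$ is the all-ones vector.
\end{definition}

In a linear code, the $\Delta_t$ change the inputs and the estimate by fixed linear combinations of themselves. So a linear code that achieves $(\ur,P)$ robustly achieves $(\ur-\ep\uone,P+\ep)$ for each $\ep>0$.

The next lemma is the multidimensional SK code of \cite{elia,kim}, with the exponent of each coordinate recorded separately.

\begin{lemma}\label{lem:sk}
Let $F\in\calF$, $d\ge1$, and $\ep>0$. For all large $L$, a linear block code of length $L$ achieves $r_i=\beta_i(F)-\ep$ and $P=\|F-H\|^2+\ep$. If $\beta_d(F)>0$, its error $\hat{\uxi}-\uxi$ is a linear function of the noise alone.
\end{lemma}

\pf Write $F=\sum f_jz^j$. The variable $\sum_{j\ge1}(f_j-h_j)N_{t-j}$ is a mean-square limit of finite sums $\sum_{j=1}^pq_jZ_{t-j}$. Let $Q:=1+\sum_{j=1}^pq_jz^j$. Along the approximation, the variance of the sum tends to $\|F-H\|^2$, and $QH\to F$ in $\calH^2$ by (\ref{wold}). A small perturbation makes the zeros of $Q$ simple. Since $H$ has no zeros in the disc, Hurwitz's theorem lets us fix $Q$ with variance below $\|F-H\|^2+\ep/2$ and with $\beta_i(Q)>\beta_i(F)-\ep/2$ for $i\le d$. If $\beta_d(F)>0$ we can also ensure $\beta_d(Q)>0$.

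Let $Q$ have $J$ zeros in the disc. Form an $L\times J$ matrix $\bV$, taking the zeros in order of modulus. A real zero $a$ contributes the column $[1,a,\dots,a^{L-1}]'$, and a conjugate pair contributes the real and imaginary parts of this column. By the Vandermonde determinant, the first $J$ rows of $\bV$ are independent. So there is a matrix $\bGa$ with $\bV'\bGa=\bI$ that is supported on its first $J$ rows, and these rows do not depend on $L$.

Let $\tilde{\uxi}\in\bbR^J$ be $\uxi$, truncated or padded with zeros. The encoder knows the past noise from the feedback, and sends
\[
\uu^{L-1}=\bGa\tilde{\uxi}+(\bT_L(Q)-\bI)\uZ^{L-1},\qquad\text{so that}\qquad
\bV'\uy^{L-1}=\tilde{\uxi}+\bV'\bT_L(Q)\uZ^{L-1}.
\]
The receiver uses $\bV'\uy^{L-1}$, and estimates any omitted coordinate by $0$. If $Q(a)=0$, then entry $t$ of $[1,a,\dots,a^{L-1}]\bT_L(Q)$ equals $a^tQ(a)=0$ for $t<L-p$, and the last $p$ entries are $O(|a|^L)$. The $i$th mean-square error is therefore $O(e^{-2L\beta_i(Q)})$. The term $\bGa\tilde{\uxi}$ has energy $O(1)$, so the power bound follows from Minkowski's inequality. \epf

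\begin{prop}\label{prop:pi}
i) $\pi$ is convex, symmetric, and nondecreasing in each coordinate.

ii) $\pi(\ur)\le e^{2(r_1+\dots+r_d)}-1$.

iii) If (\ref{maj}) holds, then $\pi(\uell)\le P_*(R)$.
\end{prop}

\pf i) Symmetry and monotonicity are clear. After a code of length $L_1$ with exponents $\ur$, the encoder knows $\hat{\uxi}$. It can apply a second code to the vector with entries $e^{L_1r_i}(\xi_i-\hat\xi_i)$. The concatenation achieves the average of the two pairs $(\ur,P)$, weighted by the lengths. Repeating each code a suitable number of times approximates any weights, which proves convexity.

By the Hardy-Littlewood-P\'olya and Birkhoff theorems \cite{moa}, if the partial sums of a nonincreasing nonnegative vector $\ur$ are at most those of another such vector $\tilde{\ur}$, then $\ur$ is coordinatewise at most a convex combination of permutations of $\tilde{\ur}$. In that case i) gives $\pi(\ur)\le\pi(\tilde{\ur})$. This use of time sharing parallels \cite{zaidi}.

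iii) By this comparison and Lemma \ref{lem:sk}, $\pi(\uell)\le\|F_R-H\|^2\le P_*(R)$.

ii) By the same comparison, it suffices to send one scalar $\xi$ at exponent $\frac12\log(1+P)$ with power $P$. We choose signs in the manner of \cite{butman}. For gains $g_0=1,g_1,\dots$, let $\hat\xi_t$ be the best linear unbiased estimate of $\xi$ from $\bar y_s:=g_s\xi+Z_s$, $s\le t$. Its error depends on the noise alone; call its variance $1/\tau_t$. Send $u_0=\xi$ and $u_t=g_t(\xi-\hat\xi_{t-1})$, so that the receiver can form $\bar y_t=y_t+g_t\hat\xi_{t-1}$. Whitening the noise gives
\[
\tau_t=\tau_{t-1}+(g_t-b_t)^2/\sigma_t^2,
\]
where $b_t$ depends only on the earlier gains and $\sigma_t^2:=\mathrm{Var}(Z_t|\uZ^{t-1})\to1$. Choose $g_t^2=P\tau_{t-1}$ with $g_tb_t\le0$. Then $\E u_t^2=P$ and $\tau_t\ge\tau_{t-1}(1+P/\sigma_t^2)$ for $t\ge1$. \epf

\subsection{A nonlinear code}

Quantization allows the total exponent to be divided among the coordinates in any way.

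\begin{prop}\label{prop:nl}
Let all $r_i>0$ and $P>P_*(\sum r_i)$. For all large $L$, a block code of length $L$ robustly achieves $(\ur,P)$.
\end{prop}

\pf Choose $\tilde R>\sum r_i$ with $P_*(\tilde R)<P$. We first find a filter whose zeros carry the whole rate $\tilde R$, by the argument of \cite{sxh}. Let $\Theta$ be the outer function with $|\Theta|^2=S_{\tilde R}$ and $\Theta(0)=e^{\tilde R}$. Then $F_{\tilde R}/\Theta$ is bounded by $1$ in the disc. By Carath\'eodory's theorem \cite[Ch.~I]{garnett}, there is for each $n$ a finite Blaschke product $b_n$ with the same first $n$ Taylor coefficients, and the construction keeps the coefficients real. The functions $\Theta b_n\in\calF$ have squared modulus $S_{\tilde R}$ and converge weakly to $F_{\tilde R}$. Hence $\|\Theta b_n-H\|^2\to P_*(\tilde R)$.

Fix $F=\Theta b_n$ with $\|F-H\|^2<P$. Since $b_n(0)=e^{-\tilde R}$, its positive exponents $\beta_1,\dots,\beta_J$ sum to $\tilde R$. Take $\ep>0$ with $2\ep<\beta_J$, $2J\ep<\tilde R-\sum r_i$, and $\|F-H\|^2+\ep<P$. Let $\theta_i:=e^{-Lr_i}/4$, and consider the grids
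\[
\mathcal G_1:=\prod_{i\le d}\big(\theta_i\mathbb Z\cap[-L,L]\big),\qquad
\mathcal G_2:=\prod_{j\le J}\big(e^{-L(\beta_j-2\ep)}\mathbb Z\cap[0,1]\big).
\]
For large $L$ the second has more points, so we can fix an injection of $\mathcal G_1$ into $\mathcal G_2$.

In the first $d$ steps the encoder sends $\uxi$ itself, and so learns $Z_t+\Delta_t$ for $t<d$. It rounds this vector to $\mathcal G_1$, and sends the image in $\mathcal G_2$ by the $J$-dimensional code of Lemma \ref{lem:sk}, of length $L-d$. The receiver rounds to $\mathcal G_2$ and inverts the injection to get $\hat{\uZ}\in\mathcal G_1$, taking $\hat{\uZ}=\underline0$ if this is impossible. It outputs $\hat{\uxi}:=\uy^{d-1}-\hat{\uZ}$, so the error is $\uZ^{d-1}-\hat{\uZ}$.

In each coordinate, the error of the inner code is a Gaussian term plus a linear combination of the $\Delta_t$. The standard deviation of the Gaussian term is $O(e^{-L\ep})$ times the grid spacing. Let $\Omega$ be the event that all these terms are less than a quarter of the spacing in modulus, and that $|Z_{i-1}|\le L-1$ and $|\Delta_{i-1}|\le\theta_i$ for $i\le d$. Gaussian tail bounds and Chebyshev's inequality give, for large $L$,
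\[
\Pr(\Omega^c)\le e^{-cL^2}+c_L\gamma^2,
\]
where $c>0$ does not depend on $L$. The $i$th error is at most $2\theta_i$ on $\Omega$, and at most $L+|Z_{i-1}|$ always. By the Cauchy-Schwarz inequality,
\[
\E(\xi_i-\hat\xi_i)^2\le\tfrac14e^{-2Lr_i}+O(L^2)\Pr(\Omega^c)^{1/2}.
\]
For $\gamma\le1$ the energy is at most $d+L(\|F-H\|^2+\ep)+c_L\gamma$, after enlarging $c_L$. Taking $L$ large and then $\gamma$ small gives (\ref{ach}). \epf

\subsection{From block codes to stabilization}

\begin{prop}\label{prop:stab}
In problem (C0), $\Pall(\bA)\le P_*(R)$ and $\Plin(\bA)\le\pi(\uell)$.
\end{prop}

\begin{remark}\rm
The controller returns the channel output to the encoder by moving the plant, an idea of Sahai and Mitter \cite{sm}. The disturbance corrupts this path, which is why the codes must be robust.
\end{remark}

\pf Let $P>P_*(R)$, or $P>\pi(\uell)$ in the linear case. For some $\delta>0$, codes of arbitrarily large length $L$ robustly achieve $(\uell+\delta\uone,P)$. In the first case this follows from Proposition \ref{prop:nl} and the continuity of $P_*$. In the second, $\pi$ is finite and convex, so $\pi(\uell+3\delta\uone)<P$ for small $\delta$, and we repeat a linear code to make it long.

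The uncontrollable part of the plant is stable, so it acts on the rest as a disturbance of bounded second moment. Since no independence is used below, we may assume that $(\bA,\bB)$ is controllable. We work in a real Jordan basis $\ue_1,\dots,\ue_d$, ordered so that $\|\bA^t\ue_i\|=O(e^{t(\ell_i+\delta/2)})$. Fix $\ub$ with $\|\bB\ub\|=1$.

Divide time into periods of length $L+d$. Suppose that the state $\ux$ at the start of a period has $\E\|\ux\|^2\le\kappa^2$. During the first $L$ steps, the encoder applies the block code to $\uxi:=\ux/\kappa$, and the controller applies $\uc_t=gy_t\ub$. At time $t+1$ the encoder computes
\[
g^{-1}(\bB\ub)'(\ux_{t+1}-\bA\ux_t)=y_t+g^{-1}(\bB\ub)'\uw_t
\]
and uses it as feedback. For large $g$, the perturbation is within the tolerance $\gamma$ of the code.

During the last $d$ steps, $u_t=0$. By controllability, the controller can choose its inputs, linearly in $\hat{\uxi}$ and the received outputs, so that all controls of the period together contribute $-\kappa\bA^{L+d}\hat{\uxi}$ to the final state. That state is then $\kappa\bA^{L+d}(\uxi-\hat{\uxi})$ plus the response to the disturbance. Its root-mean-square norm is at most $c\kappa e^{-L\delta/2}+c_L$, where $c$ depends on neither $L$ nor $\kappa$, and $c_L$ does not depend on $\kappa$.

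Choose $L$ with $ce^{-L\delta/2}\le1/2$, and then $\kappa\ge2c_L$ with $\kappa^2\ge\E\|\ux_0\|^2$. By induction, $\E\|\ux\|^2\le\kappa^2$ at the start of every period. Within a period, the state is a fixed linear function of variables with bounded second moments. So the plant is stabilized, with power at most $P$. The encoder is linear if the block code is. \epf

\section{Necessary conditions}\label{sec:conv}

Throughout this section we consider a solution of (E) with finite power. Choose a $k\times d$ matrix $\bPi$ with orthonormal rows such that $\bPi\bA=\bA_+\bPi$, where $\bA_+$ has eigenvalues $\lambda_1,\dots,\lambda_k$. Let $\uW:=\bPi\ux_0\sim\mathcal N(\underline0,\bI_k)$, and define the side information
\[
\omega_0:=\big(\ux_0-\bPi'\uW,\{\uw_t\}\big),\qquad \omega_1:=\big(\omega_0,\{D_t\},\{N_t\}_{t<0}\big).
\]
Since $\bPi\ux_n-\bA_+^n\uW$ is a function of $\omega_0$, there are estimates $\hat{\uW}_n$, functions of $(\uy^{n-1},\omega_0)$, and a constant $c_0$ with
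\begin{equation}\label{What}
\E\|\bA_+^n(\uW-\hat{\uW}_n)\|^2\le c_0\quad\text{for all }n .
\end{equation}

\subsection{A finite-horizon bound with a remainder}

For a unit lower triangular matrix $\bM=(M_{s,t})_{0\le s,t<n}$, define the \emph{column filters} $F^{(t)}(z):=\sum_{s\ge t}M_{s,t}z^{s-t}\in\calF$. For $\bK\ge\bM\bM'$, put
\[
\calE(\bM,\bK):=\tr\bK-2\tr(\bM\bH_n')+\|\bH_n\|_\Fr^2=\tr(\bK-\bM\bM')+\|\bM-\bH_n\|_\Fr^2 .
\]
The following is a Lagrange duality bound in the spirit of \cite{kim}. Its last sum shows that the columns of a nearly optimal code are close to $F_R$.

\begin{lemma}\label{lem:dual}
For all such $\bM$ and $\bK$,
\[
\calE(\bM,\bK)\ge nP_*(R)+\nu(\log\det\bK-2nR)+\sum_{t<n}\int\eta|F^{(t)}-F_R|^2-o(n),
\]
where the $o(n)$ term depends only on $H$.
\end{lemma}

\pf Let $\bT:=\bT_n(1/S_R)>0$. Szeg\H{o}'s inequality \cite{gs} gives $\log\det\bT\ge n\int\log(1/S_R)=-2nR$. Applying $x\ge1+\log x$ to the eigenvalues of $\bT\bK$, we get $\tr(\bT\bK)\ge n+\log\det\bK-2nR$. Also $\bI-\nu\bT=\bT_n(\eta)\ge0$, so
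\[
\tr\bK-\nu\tr(\bT\bK)\ge\tr\big(\bM'\bT_n(\eta)\bM\big)=\sum_t\int\eta|F^{(t)}|^2 .
\]
Finally, $\tr(\bM\bH_n')=\sum_t\langle F^{(t)},H\rangle$ and $\|\bH_n\|_\Fr^2=n\|H\|^2-o(n)$. Combine these relations and apply (\ref{square}) to each $F^{(t)}$. \epf

\noindent\textbf{Proof of Theorem \ref{thm} i): }
Let $\tilde{\uy}:=\uu^{n-1}+\bH_n\uN^{n-1}$, which differs from $\uy^{n-1}$ by a function of $\omega_1$. Put $\bK:=\E\tilde{\uy}\,\tilde{\uy}'$ and $\bM:=\E\tilde{\uy}(\uN^{n-1})'$. Since $u_t$ is independent of $N_s$ for $s\ge t$, $\bM$ is unit lower triangular. The matrix $\bK-\bM\bM'$ is the second moment of $\tilde{\uy}-\bM\uN^{n-1}$, so it is positive semidefinite. Moreover $\calE(\bM,\bK)=E_n$.

Given $(\uW,\omega_1)$, each $\tilde y_t$ is $N_t$ plus a function of $\uN^{t-1}$. Hence $I(\uW;\tilde{\uy}|\omega_1)\le\frac12\log\det\bK$, as in \cite{cp}. On the other hand, (\ref{What}) gives, with $h$ the differential entropy,
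\[
I(\uW;\tilde{\uy}|\omega_1)\ge h(\uW)-h(\uW-\hat{\uW}_n)\ge n\log|\det\bA_+|-O(1)=nR-O(1).
\]
Lemma \ref{lem:dual} now yields $E_n\ge nP_*(R)-o(n)$. Proposition \ref{prop:stab} gives the matching upper bound. \epf

\subsection{Reduction of a linear encoder to the KF}

Liu and Elia \cite[Prop.~2]{le} showed that replacing the feedback term of a linear encoder by the KF minimizes the power without changing the information. We use this reduction, but keep all eigenvalues of the Fisher information matrix and not only its determinant.

\begin{lemma}\label{lem:kf}
Let the encoder be linear, and let $\bC$ be either $\bK_n$ or $\bH_n\bH_n'$. There are a strictly lower triangular $\calB$ and an $n\times k$ matrix $\bGa$, depending on $n$, such that, with $\bSi:=(\bI+\calB)\bC(\bI+\calB)'$,
\begin{equation}\label{fisher}
\|\bGa\|_\Fr^2+\tr(\calB\bC\calB')\le E_n,\qquad \bI+\bGa'\bSi^{-1}\bGa\ge c_0^{-1}(\bA_+^n)'\bA_+^n .
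\end{equation}
Consequently $\log s_i(\bSi^{-1})\ge2n\ell_i-o(n)$ for $i\le k$.
\end{lemma}

\pf Take $(\omega,\uZ^\circ):=(\omega_0,\uZ^{n-1})$ in the first case, and $(\omega_1,\bH_n\uN^{n-1})$ in the second. Then $\uZ^\circ$ has covariance $\bC$, and $\uW$, $\uZ^\circ$, and $\omega$ are independent. By (\ref{linenc}), there is a deterministic matrix $\bG$ such that $u_t-(\bG\uW)_t$ is a function of $(\uy^{t-1},\omega)$. Let $\bar{\uy}:=\bG\uW+\uZ^\circ$. By induction, $\uy^t$ is a function of $(\bar{\uy}^t,\omega)$. Hence $\E u_t^2$ is at least the variance of the KF input
\[
u_t^\circ:=(\bG\uW)_t-\E\big[(\bG\uW)_t\,\big|\,\bar{\uy}^{t-1}\big].
\]
By Gaussianity, $\uu^\circ=\bG\uW+\calB\bar{\uy}=\bGa\uW+\calB\uZ^\circ$, with $\calB$ strictly lower triangular and $\bGa:=(\bI+\calB)\bG$. This gives the first inequality.

The second moment of $\uW-\hat{\uW}_n$ is at least
\[
\mathrm{Cov}(\uW|\bar{\uy})=(\bI+\bG'\bC^{-1}\bG)^{-1}=(\bI+\bGa'\bSi^{-1}\bGa)^{-1}.
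\]
Together with (\ref{What}), this gives the second inequality. It follows that $1+E_ns_i(\bSi^{-1})\ge s_i(\bA_+^n)^2/c_0$. Now use $E_n=O(n)$ and Yamamoto's theorem \cite[Sec.~3.3]{hj}, which states that $s_i(\bA_+^n)^{1/n}\to|\lambda_i|$. \epf

For an invertible matrix $\bX$ of size at least $j$, define
\[
\Phi_j(\bX):=\sum_{i\le j}\log^+s_i(\bX^{-1}).
\]
Apply Lemma \ref{lem:kf} with $\bC=\bH_n\bH_n'$, and set $\bM:=(\bI+\calB)\bH_n$ and $\bK:=\bM\bM'+\bGa\bGa'$. Then $\bM$ is unit lower triangular, $\bSi=\bM\bM'$, and $\det\bK=\det(\bI+\bGa'\bSi^{-1}\bGa)$. Therefore, for $j\le k$,
\begin{equation}\label{three}
\|\bM-\bH_n\|_\Fr^2\le\calE(\bM,\bK)\le E_n,\qquad \log\det\bK\ge2nR-O(1),\qquad \Phi_j(\bM)\ge n\sum_{i\le j}\ell_i-o(n).
\end{equation}

\subsection{Necessity of majorization}

The singular values that enter $\Phi_j(\bM)$ are exponentially small, while Lemma \ref{lem:dual} controls $\bM$ only on average. Ordinary perturbation bounds are therefore of no use. Causality supplies what is missing, through part ii) of the next lemma. The argument is modelled on the proof, by subadditivity, that sums of leading Lyapunov exponents are upper semicontinuous. Part iii) is a version of a familiar property of banded Toeplitz matrices \cite{bg}.

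\begin{lemma}\label{lem:tri}
Let $j\le L$.

i) If $\bX$ is $L\times L$ and unit lower triangular, then $\Phi_j(\bX)\le\frac L2\log\big(1+(\|\bX-\bI\|_\Fr^2+j)/L\big)$.

ii) If $\bM$ is $n\times n$ and unit lower triangular, with $L\times L$ diagonal blocks $\bM_1,\dots,\bM_{n/L}$, then
\[
\Phi_j(\bM)\le\sum_b\Phi_j(\bM_b)+\frac{jn}L\log\Big(1+\sqrt{L\|\bM\|_\Fr^2/n}\Big).
\]

iii) For $F\in\calF$, $\ \limsup_{L\to\infty}\frac1L\Phi_j(\bT_L(F))\le\sum_{i\le j}\beta_i(F)$.
\end{lemma}

\pf See Appendix \ref{app:tri}. \epf

\noindent\textbf{Proof of Theorem \ref{thm} ii): }
Sufficiency follows from Propositions \ref{prop:pi} and \ref{prop:stab}, together with part i). For necessity, suppose that for some $j\le k$,
\[
\sum_{i\le j}\ell_i=\bar\beta+3\delta,\qquad\text{where }\bar\beta:=\sum_{i\le j}\beta_i(F_R)\text{ and }\delta>0 .
\]
Then $H\not\equiv1$, because $\beta_1(F_R)=R$ when $H\equiv1$. Let $c_1:=(\sqrt{P_*(R)+1}+\|H\|+\|F_R\|)^2$. We choose three more constants, none of which depends on the encoder.

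STEP 1. By Lemma \ref{lem:tri} iii), fix $L\ge j$ such that $\bY:=\bT_L(F_R)$ satisfies
\[
\Phi_j(\bY)+1+j\log(1+\sqrt{c_1L})\le L(\bar\beta+\delta).
\]

STEP 2. On the $L\times L$ unit lower triangular matrices, $\Phi_j$ is continuous, and by Lemma \ref{lem:tri} i) it grows at most logarithmically. So there is $c_2>0$ such that, for all these matrices,
\[
\Phi_j(\bX)\le\Phi_j(\bY)+1+c_2\|\bX-\bY\|_\Fr^2 .
\]

STEP 3. There is $c_3>0$ such that, for all $f=\sum f_iz^i\in\calH^2$,
\begin{equation}\label{ehr}
\sum_{i<L}f_i^2\le\frac{\delta}{c_1c_2}\|f\|^2+c_3\int\eta|f|^2 .
\end{equation}
Otherwise there would be unit vectors violating (\ref{ehr}) for $c_3=1,2,\dots$. A weak limit point $f$ of these would satisfy $\sum_{i<L}f_i^2\ge\delta/(c_1c_2)$ and $\int\eta|f|^2=0$. It would be a nonzero element of $\calH^2$ that vanishes on a set of positive measure, which is impossible.

Now take any linear solution with power $P<P_*(R)+1$. Let $n$ be a large multiple of $L$, and let $\bM$ be as in (\ref{three}). By the triangle inequality, both $\|\bM\|_\Fr^2$ and $\sum_t\|F^{(t)}-F_R\|^2$ are at most $c_1n$. Lemma \ref{lem:dual} and (\ref{three}) give
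\[
\sum_t\int\eta|F^{(t)}-F_R|^2\le n(P-P_*(R))+o(n).
\]
The entries of a column of $\bM_b-\bY$, on and below the diagonal, are among the first $L$ coefficients of the corresponding $F^{(t)}-F_R$. Summing (\ref{ehr}) over the columns, we obtain
\[
c_2\sum_b\|\bM_b-\bY\|_\Fr^2\le n\delta+nc_2c_3(P-P_*(R))+o(n).
\]
Lemma \ref{lem:tri} ii) and Steps 1 and 2 then yield
\[
\Phi_j(\bM)\le n\big(\bar\beta+2\delta+c_2c_3(P-P_*(R))\big)+o(n).
\]
But $\Phi_j(\bM)\ge n(\bar\beta+3\delta)-o(n)$ by (\ref{three}). Hence $\Plin(\bA)\ge P_*(R)+\min\{1,\delta/(c_2c_3)\}$. \epf

\section{The cost of linearity}\label{sec:price}

\subsection{The least linear power}

\noindent\textbf{Proof of Theorem \ref{thm} iii): }
Let $\calB$ be feasible in (\ref{pn}), and let the columns of $\bV$ be orthonormal eigenvectors for the $k$ smallest eigenvalues of $\bSi(\calB)$, in increasing order. Send $\bV[\xi_1,\dots,\xi_k]'+\calB\uZ^{n-1}$. Estimate these coordinates by $\bV'\uy^{n-1}$, and the others by $0$. This code achieves the exponents $\uell$, and Minkowski's inequality gives $\sqrt{\pi(\uell)}\le\sqrt{p_n(\uell)}+\sqrt{k/n}$.

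Let $0<\theta<1$. For any linear solution of (E) and all large $n$, Lemma \ref{lem:kf} with $\bC=\bK_n$ provides a matrix that is feasible for $p_n(\theta\uell)$ and has cost at most $E_n/n$. With Proposition \ref{prop:stab}, we get in all three problems
\[
\pi(\theta\uell)\le\liminf_np_n(\theta\uell)\le\limsup_np_n(\theta\uell)\le\Plin(\bA)\le\pi(\uell).
\]
The function $\theta\mapsto\pi(\theta\uell)$ is finite and convex on $(0,\infty)$, hence continuous. So $\Plin(\bA)=\pi(\uell)$. The same chain, applied to a diagonal plant with growth rates $\uell/\theta$, places all limit points of $p_n(\uell)$ between $\pi(\uell)$ and $\pi(\uell/\theta)$. Let $\theta\to1$, and use Proposition \ref{prop:pi} i). \epf

For the last part we use an explicit filter. With $a:=e^{-R}$, let
\begin{equation}\label{one}
F(z):=H(z)-\frac{(1-a^2)H(a)}{a}\,\frac z{1-az}.
\end{equation}
Then $F\in\calF$, $F(a)=0$, and $\|F-H\|^2=(e^{2R}-1)H(a)^2$.

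\medskip
\noindent\textbf{Proof of Theorem \ref{thm} iv): }
The upper bound follows from Propositions \ref{prop:pi} ii) and \ref{prop:stab}. Let $H_1(z):=(1-z/2)^s$ and $H(z):=H_1(z^m)$. Let $F_1$ be the filter (\ref{one}) for $H_1$, and put $F(z):=F_1(z^m)$. By Jensen's formula, $(F,|F|^2)$ is feasible in (\ref{Pstar}). Thus
\[
\Pall(\bA)\le(e^{2R}-1)(1-e^{-R}/2)^{2s}.
\]
Fix an integer $s$ for which this is less than $\ep$.

Consider a linear solution with power $P\le e^{2R}$, and let $m\ge k$. The $m\times m$ diagonal blocks of $\bH_n$ are identity matrices, so (\ref{three}) gives $\sum_b\|\bM_b-\bI\|_\Fr^2\le E_n$. Apply Lemma \ref{lem:tri} i) and ii) with $L=m$ and $j=k$, use the concavity of the logarithm, and let $n\to\infty$. The result is
\[
R\le\frac12\log\Big(1+P+\frac km\Big)+\frac km\log\Big(1+\sqrt m\,(e^R+\|H_1\|)\Big).
\]
For large $m$ this forces $P\ge e^{2R}-1-\ep/2$. \epf

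\begin{remark}\label{rem:single}\rm
A natural single-letter guess for $\Plin$ is the best time sharing among the time-invariant codes of Lemma \ref{lem:sk}. The guess is correct under (\ref{maj}), but false in general. Take $H=1+z^2/2$ and a scalar plant, and let $a$ be a zero of $F\in\calF$ in the disc, of least modulus. If $a$ is real, the Cauchy-Schwarz inequality gives $\|F-H\|^2\ge(a^{-2}-1)H(a)^2\ge2\beta_1(F)$. Otherwise $\bar a$ is also a zero, and Jensen's formula gives
\[
\|F-H\|^2\ge\tfrac14(\|F/H\|^2-1)\ge\tfrac14(e^{4\beta_1(F)}-1)\ge\beta_1(F).
\]
So the guess is at least $R$. However, multiplying the channel input and output by the periodic signs $+,+,-,-$ changes $H$ into $1-z^2/2$. Then (\ref{one}) gives $\Plin\le(e^{2R}-1)(1-e^{-2R}/2)^2$, which is $R/2+O(R^2)$ as $R\to0$.
\end{remark}

\subsection{Finite-order channels}

Let $\rho(\bA)$ denote the spectral radius.

\begin{coro}\label{cor}
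Let $m\ge1$. Then $\Plin(\bA)=\Pall(\bA)$ over every channel of order at most $m$ if and only if $\rho(\bA)^m\le DI(\bA)$. If this inequality fails, then $\Plin(\bA)>\Pall(\bA)$ for $H=1-\alpha z^m$, for every $0<|\alpha|<1$.
\end{coro}

\begin{remark}\rm
For $m=1$ the inequality always holds. The threshold of \cite{mrfb} thus extends, under state observation, to all first-order channels and to plants of any dimension with disturbances. The case $m=2$ proves the claim of Section \ref{sec:ex}.
\end{remark}

\pf We first recall why $F_R$ has at most $m$ zeros, with exponents summing to $R$; compare \cite{kim,fs,sxh}. This is clear if $H\equiv1$. Otherwise write $H=p/q$ in lowest terms. By (\ref{kkt}), $\eta\bar F_R=\bar H+U$ for some $U\in\calH^2$. Since $\eta|F_R|^2=S_R-\nu$, we have on the circle
\[
\Psi:=z^m|q|^2(S_R-\nu)=F_R\cdot q\,(z^m\bar p+z^m\bar qU),
\]
which is $F_R$ times an element of $\calH^2$. The real function $|q|^2(S_R-\nu)$ therefore has no Fourier coefficients below $-m$. So it is a trigonometric polynomial of degree at most $m$, and it is nonzero by Lemma \ref{lem:opt} ii). Hence $S_R>\nu$ and $S_R=|F_R|^2$ almost everywhere. The polynomial $\Psi$ satisfies $\Psi(z)=z^{2m}\Psi(1/z)$, so it has at most $m$ zeros in the open disc. The inner factor of $F_R$ divides that of $\Psi$, and is thus a Blaschke product of degree at most $m$. Jensen's formula gives $\sum_{i\le m}\beta_i(F_R)=R$.

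It follows that $\sum_{i\le j}\beta_i(F_R)\ge\min(j/m,1)R$. This implies (\ref{maj}) whenever $\ell_1\le R/m$, that is, whenever $\rho(\bA)^m\le DI(\bA)$.

For $1-\alpha z$, the optimal filter has exactly one zero, of modulus $e^{-R}$. The conditions of Lemma \ref{lem:opt} i) are preserved by the substitution $z\mapsto z^m$. So for $1-\alpha z^m$ we have $\beta_1(F_R)=R/m$, and (\ref{maj}) fails at $j=1$ if $\ell_1>R/m$. \epf

\section{Conclusions and future work}

For a given plant and a stationary Gaussian channel, feedback capacity is the exact limitation on both estimation and stabilization. Linear encoders, including all KF-based ones, reach this limitation precisely when the growth rates of the plant are majorized by the exponents of the capacity-achieving filter. The information rate, the Bode integral, and the decay rate of the determinant of the Cramer-Rao bound record only a sum of exponents, while linear codes also depend on its individual terms.

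When the majorization fails, we have described the least linear power only as a limit. Remark \ref{rem:single} rules out the most natural single-letter formula, and we do not know whether another exists. Multi-input multi-output channels with memory are also not covered. There the optimal filter need not be unique even for colored noise, and our converse relies on uniqueness.

\appendices

\section{Proof of Lemma \ref{lem:opt}}\label{app:opt}

\emph{Solutions of (\ref{kkt}).} Fix $\nu>0$ and let $\psi(x):=\max(x,\nu)-\nu\log\max(x,\nu)$ for $x\ge0$. This function is convex, nondecreasing, and continuously differentiable, with $\psi'(x)=1-\nu/\max(x,\nu)$ and $\psi(x)\ge x/2-\mathrm{const}$. So $F\mapsto\int\psi(|F|^2)-2\langle F,H\rangle$ is convex, continuous, and coercive on the closed affine space $\calF$, and it has a minimizer $F^\nu$. Put $S^\nu:=\max(|F^\nu|^2,\nu)$ and $\eta:=1-\nu/S^\nu$. Differentiating in the direction $z^j$ gives (\ref{kkt}) for $F^\nu$.

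\emph{Two identities.} Let $F^\nu$ now be any solution of (\ref{kkt}). Since $\eta|F^\nu|^2=S^\nu-\nu$, the left side of (\ref{square}) equals $\calP(F^\nu,S^\nu)$ at $F=F^\nu$. For general $F\in\calF$, expand it about $F^\nu$. The linear term $2\langle\eta F^\nu-H,F-F^\nu\rangle$ vanishes by (\ref{kkt}), which proves (\ref{square}) for this solution.

Let $\varphi(x):=x-1-\log x\ge0$ and $\mathcal L_\nu(F,S):=\calP(F,S)-2\nu\calR(S)$. We have
\[
S-\nu\log S=\eta S+\nu+\nu\varphi(S/S^\nu)-\nu\log S^\nu .
\]
Together with (\ref{square}), this gives for every pair $(F,S)$
\begin{equation}\label{gap}
\mathcal L_\nu(F,S)-\mathcal L_\nu(F^\nu,S^\nu)=\nu\int\varphi(S/S^\nu)+\int\eta(S-|F|^2)+\int\eta|F-F^\nu|^2 .
\end{equation}
All three terms on the right are nonnegative.

\emph{Proof of i).} Let $\Lambda(\nu):=\min\mathcal L_\nu$ and $R(\nu):=\calR(S^\nu)\ge0$. The function $\Lambda$ is finite and concave, with supergradient $-2R(\nu)$. So $\Lambda$ is continuous and $R(\cdot)$ is nondecreasing. As $\mu\to\nu$,
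\[
\mathcal L_\nu(F^\mu,S^\mu)=\Lambda(\mu)+2(\mu-\nu)R(\mu)\to\Lambda(\nu),
\]
and (\ref{gap}) gives $\int\varphi(S^\mu/S^\nu)\to0$. For each $\ep>0$ there is $c_\ep$ with $|\log x|\le\ep+c_\ep\varphi(x)$ for all $x>0$. Hence $R(\cdot)$ is continuous.

Clearly $R(\nu)\ge\frac12\log\nu\to\infty$ as $\nu\to\infty$. Since $H$ is outer with $H(0)=1$, we have $\Lambda(\nu)\le\mathcal L_\nu(H,|H|^2)=0$. Thus $\calP(F^\nu,S^\nu)\le2\nu R(1)$ for $\nu\le1$, and $S^\nu\to|H|^2$ in $L^1$ as $\nu\to0$. Therefore $\limsup_{\nu\to0}2R(\nu)\le\int\log(|H|^2+\ep)$ for every $\ep>0$, and the right side tends to $0$ with $\ep$. So $R(\cdot)$ takes every positive value.

\emph{Proof of ii).} By (\ref{gap}), every pair with $\calR(S)\ge R$ has $\calP(F,S)\ge\calP(F_R,S_R)$. Equality requires $S=S_R$, and $F=F_R$ almost everywhere on $\{\eta>0\}$. If $\eta=0$ almost everywhere, (\ref{kkt}) says that $H\equiv1$. Otherwise $F-F_R$ vanishes on a set of positive measure, so $F=F_R$.

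\emph{Proof of iii).} By (\ref{gap}), $P_*(\tilde R)\ge P_*(R)+2\nu(\tilde R-R)$ for all $\tilde R>0$. Thus $P_*$ is finite and has a supporting line of positive slope at every point. It is therefore convex, continuous, and strictly increasing. \epf

\section{Proof of Lemma \ref{lem:tri}}\label{app:tri}

i) Let $\sigma_1\le\dots\le\sigma_L$ be the singular values of $\bX$. Their product is $1$, so the inequality of arithmetic and geometric means gives
\[
e^{2\Phi_j(\bX)}=\prod_{i\le j}\max(\sigma_i^2,1)\prod_{i>j}\sigma_i^2\le\Big(\frac{\|\bX\|_\Fr^2+j}L\Big)^L .
\]
Finally, $\|\bX\|_\Fr^2=L+\|\bX-\bI\|_\Fr^2$.

ii) In terms of exterior powers, $\Phi_j(\bX)=\max_{0\le i\le j}\log\|\wedge^i\bX^{-1}\|$. Hence $\Phi_j(\bX\bY)\le\Phi_j(\bX)+\Phi_j(\bY)$. Also, $\Phi_j$ is unchanged by a direct sum with an identity matrix.

Let $\bC_b$ be the part of the $b$th block row of $\bM$ to the left of $\bM_b$. Because $\bM$ is lower triangular, $\bM=\bM^{(1)}\bM^{(2)}\cdots\bM^{(n/L)}$, where
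\[
\bM^{(b)}:=\begin{bmatrix}\bI&0&0\\ \bC_b&\bM_b&0\\0&0&\bI\end{bmatrix}
=\begin{bmatrix}\bI&0&0\\ \bC_b&\bI&0\\0&0&\bI\end{bmatrix}\begin{bmatrix}\bI&0&0\\0&\bM_b&0\\0&0&\bI\end{bmatrix}.
\]
The inverse of the first factor has norm at most $1+\|\bC_b\|_\Fr$. Therefore
\[
\Phi_j(\bM)\le\sum_b\Big(\Phi_j(\bM_b)+j\log(1+\|\bC_b\|_\Fr)\Big).
\]
The claim follows from $\sum_b\|\bC_b\|_\Fr^2\le\|\bM\|_\Fr^2$ and the concavity of $x\mapsto\log(1+\sqrt x)$.

iii) Fix $i$, and choose $0<\varrho<e^{-\beta_i(F)}$ such that $F$ has no zero on $|z|=\varrho$. Then $F$ has at most $i-1$ zeros in $|z|<\varrho$. For $0\le s,t<L$, the $(s,t)$ entry of $\bT_L(F)^{-1}$ is the residue at $0$ of $z^tz^{-s-1}/F(z)$; this includes the zero entries with $t>s$. By the residue theorem, the entry equals the normalized integral of this function over $|z|=\varrho$, minus its residues at the zeros of $F$ inside that circle.

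The integrals are $O(\varrho^{-L})$, uniformly in $s$ and $t$. By Leibniz's rule, the residue at a zero of multiplicity $\mu$ is a sum of $\mu$ products of a function of $s$ and a function of $t$. So the residues form a matrix of rank at most $i-1$, and
\[
s_i\big(\bT_L(F)^{-1}\big)=O(L\varrho^{-L}).
\]
Let $L\to\infty$ and then $\varrho\uparrow e^{-\beta_i(F)}$, and sum over $i\le j$. \epf

\end{document}
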